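\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{paralist}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ideal}[1]{{\langle#1\rangle}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Maximal multihomogeneity from a normal form]
{Maximal multihomogeneity of hypersurface\\singularities from a normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}


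\begin{abstract}
We give an elementary proof of Schulze's theorems on the existence and conjugacy of maximal tori in the embedded automorphism group of a hypersurface singularity.
A defining equation $f$ can be chosen to contain no initial monomial of the ideal $\mm f+\mm^2\ideal{\partial_1f,\dots,\partial_nf}$.
Such an equation is automatically homogeneous for every diagonal linear part of a logarithmic vector field.

Convergence comes from the contraction principle, and neither Poincar\'e--Dulac normal forms nor approximation theorems are used.
As a result, the hypothesis that a convergent equation be algebraic can be dropped.
\end{abstract}

\subjclass{32S25, 32S05}

\keywords{hypersurface singularity, multihomogeneity, logarithmic vector field, normal form}

\maketitle

Throughout, $\PP$ stands for one of the power series rings $\OO=\CC\{x\}$ and $\hat\OO=\CC[\![x]\!]$ in $x=x_1,\dots,x_n$, and $\mm$ for its maximal ideal.
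To $0\ne f\in\mm$ one attaches the embedded automorphism group and the module of logarithmic vector fields \cite{Sai80},
\[
\Aut_f=\{\varphi\in\Aut(\PP)\mid\varphi(f)\in\ideal f\},\qquad
\Der_f=\{\delta\in\Der(\PP)\mid\delta(f)\in\ideal f\}.
\]
Both depend only on the ideal $\ideal f$.
As in \cite{Sch07}, we assume that $\Der_f\subseteq\mm\cdot\Der(\PP)$.

We write $\pi_0$ for the passage from an automorphism, or from a vector field vanishing at the origin, to the induced endomorphism of $\mm/\mm^2$.
Coordinates identify $\GL(\mm/\mm^2)$ with the group $\GL_n(\CC)\subseteq\Aut(\PP)$ of linear automorphisms, and $\pi_0(\delta)$ with the linear part $\delta_0$ of $\delta$.
The semisimple part of $\delta_0$ is denoted by $\delta_S$, and $\delta$ is called nilpotent if $\delta_S=0$.
An algebraic torus in $\Aut(\PP)$ is a subgroup with a structure of algebraic torus that acts rationally on every $\PP/\mm^k$, see \cite{Mue86}.
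An algebraic torus in $\pi_0(\Aut_f)$ is a subtorus of $\GL(\mm/\mm^2)$ contained in this group.

Schulze \cite[Thm.~1]{Sch07} proved the following theorem for formal $f$ and for convergent $f$ that are algebraic over $\CC[x]$.
His formal case is the structure theorem of Granger and Schulze \cite[Thm.~5.4]{GS06}, which iterates Poincar\'e--Dulac decompositions in the manner of K.~Saito \cite{Sai71}; later versions are in \cite{GS09,dVR25}.
His algebraic case is deduced from the formal one by a theorem of Hauser and M\"uller \cite[Thm.~2']{HM89}, which rests on the approximation theorem of Popescu and Rotthaus.
We normalize the equation instead of the vector fields.
This yields the whole torus at once, and it works for all convergent $f$.

\begin{thm}[existence of maximal multihomogeneity]\label{exist}
Let $f\in\hat\OO$ or $f\in\OO$ be as above, and let $\delta_1,\dots,\delta_t\in\Der_f$ have diagonal linear parts.
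Then there are coordinates, an algebraic torus $\TT^s\subseteq\Aut_f\cap\GL_n(\CC)$, a basis $\sigma_1,\dots,\sigma_s$ of its Lie algebra $\ft$, a minimal system of generators $\sigma_1,\dots,\sigma_s,\nu_1,\dots,\nu_r$ of $\Der_f$, and a choice of the equation $f$ and of its irreducible factors $f_1,\dots,f_m$ such that
\begin{asparaenum}[1.]
\item each $\sigma_i$ is diagonal with integer eigenvalues,
\item each $\nu_j$ is nilpotent,
\item $[\sigma_i,\nu_j]\in\ZZ\cdot\nu_j$,
\item $\sigma_i(f_j)\in\ZZ\cdot f_j$,
\item $(\delta_i)_0\in\ft$, and
\item $\delta_S\in\ft$ for every $\delta\in\Der_f$ such that $\delta_0$ commutes with $\sigma_1,\dots,\sigma_s$.
\end{asparaenum}
\end{thm}

We first describe the normal form.
Fix real numbers $w_1,\dots,w_n$ in the interval $(1,2)$ that are linearly independent over $\QQ$, and give $x^\alpha$ the weight $w\cdot\alpha$.
Distinct monomials have distinct weights, and only finitely many lie below a given weight.
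The \emph{initial term} of $0\ne h\in\PP$ is its term of least weight.
This weight is denoted by $v(h)$, and $v(0)=\infty$.
Consider the following group and $\PP$-module of operators on $\PP$:
\begin{align*}
U&=\{u\varphi\colon h\mapsto u\cdot\varphi(h)\mid u\in1+\mm,\ \varphi\in\Aut(\PP),\ \pi_0(\varphi)=1\},\\
\fu&=\{a+\xi\colon h\mapsto ah+\xi(h)\mid a\in\mm,\ \xi\in\mm^2\cdot\Der(\PP)\}.
\end{align*}
Every monomial in $\mm^2$ has larger weight than every variable.
Hence $U$ preserves initial terms, and $v(Dh)>v(h)$ for $D\in\fu$ and $h\ne0$.
Let $M(f)$ be the set of initial monomials of the non-zero elements of the ideal
\[
J(f)=\fu f=\mm f+\mm^2\ideal{\partial_1f,\dots,\partial_nf}.
\]
We call $f$ \emph{normal} if none of its monomials lies in $M(f)$.
The product and chain rules give $J(\gamma f)=\gamma J(f)$ for $\gamma\in U$, and therefore
\begin{equation}\label{const}
M(\gamma f)=M(f).
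\end{equation}
For convergent $f$, the set $M(f)$ is the same over $\OO$ and $\hat\OO$, because truncating a formal $D$ at high order does not change the initial term of $Df$.

A series or vector field is called \emph{$H$-homogeneous} of degree $\chi$, for a group $H$ of diagonal matrices, if $H$ acts on it through the character $\chi$.
Degrees are written additively.
The terms of a given degree in any series or vector field form its \emph{component} of that degree.
Components of convergent series converge.

The techniques behind the next lemma are known.
Removing terms that lie in the tangent space of an orbit is the usual route to formal normal forms, see \cite{Bel76} and, for hypersurfaces, \cite{For21}.
The norms come from Grauert's division theorem \cite{Gra72}, which Hauser and M\"uller applied to non-linear equations and to contact orbits \cite{HM94,HM96}.
Starting from a solution up to high order is the idea of Tougeron's implicit function theorem \cite{Tou68}.
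A related convergent normal form for non-isolated singularities is due to Stolovitch \cite[\S6.2]{Sto16}.

\begin{lem}[normal form]\label{normal}
There is a $\gamma=u\varphi\in U$ such that $\gamma f$ is normal.
If $f$ is $H$-homogeneous, then $\varphi$ can be chosen to commute with $H$.
\end{lem}

\begin{proof}
By Dickson's Lemma, $M=M(f)$ consists of the monomial multiples of finitely many monomials $\mu_1,\dots,\mu_l$.
By \eqref{const}, we can keep these fixed while $f$ moves in its orbit.

\emph{Formal case.}
Suppose that $f$ is not normal, and let $cx^\beta\mu_j$ be its term of least weight with monomial in $M$.
Choose $D_j\in\fu$ such that $D_jf$ has initial term $\mu_j$, and put $D=cx^\beta D_j=a+\xi$.
The rule $D(gh)=D(g)h+g\xi(h)$ shows that $e^{-D}=e^{-D}(1)\cdot e^{-\xi}\in U$.
As $D$ raises weights,
\[
e^{-D}f=f-Df+\tfrac12D(Df)-\dots=f-cx^\beta\mu_j+(\text{terms of larger weight}).
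\]
Replace $f$ by this series and repeat.
The weights of the removed terms increase strictly, so either the process stops or $|\beta|\to\infty$.
Since $e^{-D}$ is the identity modulo $\mm^{|\beta|}$, the composites of these operators converge $\mm$-adically to some $\gamma\in U$, and $\gamma f$ is normal.

\emph{Convergent case.}
Let $d=\max_jv(\mu_j)$.
Truncate $u$ and the $\varphi(x_i)$ in the formal solution at high order and apply the resulting element of $U$ to $f$.
We may thus assume that
\begin{equation}\label{high}
\text{all monomials of $f$ that lie in $M$ have weight $>2d+1$.}
\end{equation}
For this $f$, choose $D_j=a_j+\xi_j\in\fu$ with $D_jf=\mu_j+\rho_j$ and $v(\rho_j)>v(\mu_j)$.
Each $b\in\OO^l$ defines a $\gamma_b\in U$ by
\[
\gamma_bh=\Bigl(1+\sum_jb_ja_j\Bigr)\cdot h\Bigl(x+\sum_jb_j\xi_j(x)\Bigr).
\]
Taylor expansion in $b$ gives
\begin{equation}\label{taylor}
\gamma_bf=\sum_jb_j\mu_j+E(b),\qquad E(b)=f+\sum_jb_j\rho_j+Q(x,b).
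\end{equation}
Here $Q(x,z)=\sum_{|\beta|\ge2}c_{\alpha\beta}x^\alpha z^\beta$ is a convergent series in which the coefficient of each $x^\alpha$ is a polynomial in $z$.

Assign each monomial in $M$ to the first $\mu_j$ that divides it.
This defines a linear map $q=(q_1,\dots,q_l)\colon\OO\to\OO^l$ such that $\sum_jq_j(h)\mu_j$ is the part of $h$ with monomials in $M$.
It suffices to find a fixed point of
\[
\Phi(b)=-q(E(b)),
\]
for then \eqref{taylor} says that $\gamma_bf$ is $E(b)$ with all its monomials in $M$ deleted.

For $0<\eps<1$, the series $h=\sum h_\alpha x^\alpha$ with $\|h\|=\sum|h_\alpha|\eps^{w\cdot\alpha}<\infty$ form a Banach algebra contained in $\OO$.
For fixed $0\ne h\in\OO$ we have $\|h\|=O(\eps^{v(h)})$ as $\eps\to0$.
On $l$-tuples we use the norm $\|b\|_*=\sum_j\|b_j\mu_j\|$, for which
\[
\|q(h)\|_*\le\|h\|,\qquad\|b_j\|\le\eps^{-d}\|b\|_*.
\]
Let $B$ be the closed ball $\|b\|_*\le\eps^{2d+1}$, so that $\|b_j\|\le\eps^{d+1}$ on $B$.
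Fix $0<R<1$ such that $C=\sum|c_{\alpha\beta}|\,|\beta|\,R^{|\alpha|+|\beta|-2}$ is finite.
For $\eps\le R$, $b,b'\in B$ and $|\beta|\ge2$, exchanging one factor at a time gives
\[
\|b^\beta-b'^\beta\|\le|\beta|\,R^{|\beta|-2}\,\eps^{d+1}\cdot\eps^{-d}\|b-b'\|_*.
\]
Hence $\|Q(x,b)-Q(x,b')\|\le C\eps\|b-b'\|_*$, and
\[
\|\Phi(b)-\Phi(b')\|_*\le\Bigl(\max_j\frac{\|\rho_j\|}{\|\mu_j\|}+C\eps\Bigr)\|b-b'\|_*.
\]
The factor in parentheses tends to $0$ with $\eps$, and $\|\Phi(0)\|_*=\|q(f)\|_*=o(\eps^{2d+1})$ by \eqref{high}.
So for small $\eps$ the map $\Phi$ is a contraction of $B$ into itself, and it has a fixed point.

\emph{Equivariance} (needed only for Theorem~\ref{unique}).
Let $f$ be $H$-homogeneous of degree $\chi$.
In both cases above, replace $D_j$ by its component of degree $\deg\mu_j-\chi$.
This replaces $D_jf$ by its component containing $\mu_j$, so the initial term is unchanged.
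Now $b_jD_j$ is $H$-invariant whenever $b_j\mu_j$ has degree $\chi$.
In particular each formal step commutes with $H$ and keeps $f$ homogeneous of degree $\chi$.
An operator $u\varphi$ commutes with $H$ if and only if $u$ is invariant and each $\varphi(x_i)$ has the degree of $x_i$.
This condition survives limits and truncation.
Finally, consider the closed set of those $b\in B$ for which all $b_j\mu_j$ have degree $\chi$.
For such $b$, the operator $\gamma_b$ commutes with $H$, so $E(b)$ has degree $\chi$ by \eqref{taylor}.
Thus the set is stable under $\Phi$.
It contains $0$, and hence the fixed point.
\end{proof}

We shall use Krull's Intersection Theorem in the form $N=\bigcap_k(N+\mm^kF)$, for a submodule $N$ of $F=\PP$ or $F=\Der(\PP)$.
It has the following standard consequence for a group $H$ of diagonal matrices.
\begin{equation}\label{graded}
\text{If $N$ is $H$-stable, then it is generated by $H$-homogeneous elements.}
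\end{equation}
Indeed, the image of $N$ in the finite dimensional diagonal representation $F/\mm^kF$ is a sum of eigenspaces.
So the components of the elements of $N$ lie in every $N+\mm^kF$, hence in $N$.
They generate a submodule $N'$ with $N\subseteq N'+\mm^kF$ for all $k$, and so $N'=N$.
By Nakayama's Lemma, an $H$-stable principal ideal then has an $H$-homogeneous generator.

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $\fg=\pi_0(\Der_f)$.
By definition, a linear vector field $\sigma$ satisfies
\begin{equation}\label{crit}
\sigma\in\fg\iff\sigma(f)\in\ideal f+J(f)=\CC f+J(f).
\end{equation}

We first check that $\delta_S\in\fg$ for all $\delta\in\Der_f$.
On the finite dimensional algebra $\PP/\mm^k$, $k\ge2$, the semisimple part of $\delta$ is a derivation and a polynomial in $\delta$ \cite[\S4.2]{Hum72}.
It therefore preserves the images of $\ideal f$, $\mm$ and $\mm^2$, and it is induced by a vector field with linear part $\delta_S$.
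Thus $\delta_S(f)\in\ideal f+J(f)+\mm^k$ for all $k$, and Krull's Theorem and \eqref{crit} give $\delta_S\in\fg$.

Among the subspaces of $\fg$ consisting of commuting semisimple endomorphisms, choose a maximal one $\ft$ that contains all $(\delta_i)_0$.
Diagonalize $\ft$ by a linear coordinate change within the joint eigenspaces of the $(\delta_i)_0$.
By Lemma~\ref{normal}, we can then make $f$ normal by means of a unit factor and a coordinate change that is trivial on $\mm/\mm^2$.
Property~5 holds by the choice of $\ft$.
Property~6 holds by maximality, since $\delta_S$ lies in $\fg$ and commutes with $\ft$ whenever $\delta_0$ does.

Now comes the main point.
For $\sigma\in\ft$, there is by \eqref{crit} a $c\in\CC$ with $\sigma(f)-cf\in J(f)$.
As $\sigma$ is diagonal, every monomial of $\sigma(f)-cf$ is a monomial of $f$, and so it is not in $M(f)$.
But the initial monomial of a non-zero element of $J(f)$ is in $M(f)$.
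Therefore
\[
\sigma(f)=cf.
\]

Conversely, the diagonal vector fields $\sigma$ with $\sigma(f)\in\CC f$ form a subspace of $\fg$.
By maximality it equals $\ft$, that is,
\[
\ft=\Bigl\{\sum_i\lambda_ix_i\partial_i\Bigm|\lambda\cdot\alpha=\lambda\cdot\beta\text{ for all monomials $x^\alpha$, $x^\beta$ of $f$}\Bigr\}.
\]
These equations have integer coefficients, so $\ft$ has a basis $\sigma_1,\dots,\sigma_s$ with property~1.
The corresponding one-parameter subgroups $\CC^*\to\GL_n(\CC)$ generate a diagonal torus $\TT^s$ with Lie algebra $\ft$.
Since $f$ is $\TT^s$-homogeneous, $\TT^s\subseteq\Aut_f$.
Note that each $\sigma_i$ acts by an integer on any $\TT^s$-homogeneous series or vector field.

The group $\TT^s$ permutes the finitely many prime ideals $\ideal{f_j}$.
Being divisible, it has no non-trivial finite quotient, so it fixes each of them.
By \eqref{graded} we can choose the $f_j$ homogeneous, and we take their product, with multiplicities, as the equation $f$.
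This gives property~4.

The module $\Der_f$ is stable under $\Aut_f$, so it has $\TT^s$-homogeneous generators by \eqref{graded}.
The $\sigma_i$ are linearly independent modulo $\mm\cdot\Der_f\subseteq\mm^2\cdot\Der(\PP)$.
By Nakayama's Lemma, some of the homogeneous generators, say $\nu_1,\dots,\nu_r$, complete them to a minimal system of generators, and property~3 holds.
If $[\sigma_i,\nu_j]=c\nu_j$ with $c\ne0$ for some $i$, then $(\nu_j)_0$ shifts the eigenvalues of $\sigma_i$ on $\mm/\mm^2$ by $c$, so $\nu_j$ is nilpotent.
Otherwise $(\nu_j)_S\in\ft$ by property~6, and we replace $\nu_j$ by $\nu_j-(\nu_j)_S$, which is nilpotent and still commutes with $\ft$.
This gives property~2.
\end{proof}

\begin{rmk}\
\begin{asparaenum}
\item The proof never brings a given $\delta\in\Der_f$ into Poincar\'e--Dulac form, a process that may diverge.
It uses that $\delta$ can be changed by any logarithmic vector field without linear part.
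The resulting equation $b=\Phi(b)$ contains no derivatives of the unknowns and no small divisors.
\item For convergent $f$, the space $\fg$ is the same over $\OO$ and $\hat\OO$, by \eqref{crit} and Krull's Theorem.
So every multihomogeneity that can be reached by formal changes of the coordinates and of the equation can be reached by convergent ones.
\end{asparaenum}
\end{rmk}

The conjugacy of maximal tori is proved in \cite[Thm.~2]{Sch07} with Artin's Approximation Theorem and a lifting theorem of M\"uller \cite{Mue86}.
We derive it from the uniqueness of the normal form.

\begin{lem}[uniqueness of the normal form]\label{one}
If $f$ and $\gamma f$ are both normal, where $\gamma\in U$, then $\gamma f=f$.
\end{lem}

\begin{proof}
We may work over $\hat\OO$.
Write $\gamma=u\varphi$ and extend $\varphi$ to $\hat\OO[y]/\ideal{y^2}$ by $y\mapsto uy$.
This automorphism preserves the degree in $y$ and is unipotent modulo every power of $\mm$.
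Its logarithm is therefore a derivation $\xi+ay\partial_y$, with $D=a+\xi\in\fu$.
Restricting to $\hat\OO y$ gives $\gamma=e^D$.
If $Df\ne0$, then $\gamma f-f$ has the same initial monomial as $Df\in J(f)$.
This monomial lies in $M(f)=M(\gamma f)$ and occurs in $f$ or in $\gamma f$, contrary to normality.
So $Df=0$ and $\gamma f=f$.
\end{proof}

We also need the classical linearization by averaging, which goes back to H.~Cartan, see \cite{Kau67,Mue86}.
We include the argument.

\begin{lem}[linearization]\label{lin}
Let $H\subseteq\Aut(\PP)$ be an algebraic torus with $\pi_0(H)$ diagonal.
Then there is a $\psi\in\Aut(\PP)$ with $\pi_0(\psi)=1$ and $\psi\tau\psi^{-1}=\pi_0(\tau)$ for all $\tau\in H$.
In particular, $\pi_0$ is injective on every algebraic torus.
\end{lem}

\begin{proof}
Write $\pi_0(\tau)(x_i)=\chi_i(\tau)x_i$.
Let $K\subseteq H$ be the maximal compact subgroup, with Haar measure of mass $1$, and define coefficientwise
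\[
y_i=\int_K\chi_i(\tau)^{-1}\tau(x_i)\,d\tau.
\]
Then $y_i$ has linear part $x_i$, and $\tau(y_i)=\chi_i(\tau)y_i$ for $\tau\in K$.
By Zariski density this holds for all $\tau\in H$.
We define $\psi$ by $\psi(y_i)=x_i$.

It remains to see that $y_i$ converges if $\PP=\OO$.
For $N\ge1$, let $K_N$ be the set of $\tau\in K$ such that, for all $i$ and $\alpha$, the coefficient of $x^\alpha$ in $\tau(x_i)$ has modulus at most $N^{|\alpha|}$.
These closed sets cover $K$.
By Baire's Theorem one of them has an interior point, so finitely many of its translates $\tau'K_N$ cover $K$.
The series $\tau(x_i)$, $\tau\in K_N$, are holomorphic and uniformly bounded on a common neighborhood of $0$.
This remains true after composition with each of the finitely many maps $\tau'(x)$.
So it holds for all $\tau\in K$, and $y_i$ converges by Cauchy's estimates.
\end{proof}

\begin{thm}[uniqueness of maximal multihomogeneity]\label{unique}
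Any torus $\TT^s$ as in Theorem~\ref{exist} is a maximal algebraic torus of $\Aut_f$, and $\pi_0(\TT^s)$ is a maximal algebraic torus of $\pi_0(\Aut_f)$.
In each of these two groups, any two maximal algebraic tori are conjugate.
\end{thm}

\begin{proof}
Put $G=\pi_0(\Aut_f)$, and let $L\subseteq G$ be any algebraic torus.
By Lemma~\ref{normal}, choose the coordinates and the equation such that $L$ is diagonal and $f$ is normal.
Regard $L$ as a group of linear automorphisms in these coordinates.
We make two claims.
\begin{asparaenum}[(i)]
\item The series $f$ is $L$-homogeneous. Hence $L\subseteq\Aut_f$, and the Lie algebra of $L$ lies in $\Der_f$.
\item Any algebraic torus $H\subseteq\Aut_f$ with $\pi_0(H)\subseteq L$ is conjugate to the linear group $H_0=\pi_0(H)$ by an element of $\Aut_f\cap\ker\pi_0$.
\end{asparaenum}

For (i), let $\tau\in L$ be the linear part of $\varphi\in\Aut_f$.
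As $\varphi$ preserves orders, $\varphi(f)=cuf$ with $c\in\CC^*$ and $u\in1+\mm$.
Then $c^{-1}\tau(f)=(\tau\varphi^{-1})(uf)$ lies in $Uf$ and has the same monomials as $f$.
It is normal by \eqref{const}, so it equals $f$ by Lemma~\ref{one}.

For (ii), take $\psi$ from Lemma~\ref{lin}.
The ideal $\ideal{\psi(f)}$ is $H_0$-stable, so it has an $H_0$-homogeneous generator $g$ by \eqref{graded}.
After multiplication by a constant, $g\in Uf$.
By Lemma~\ref{normal}, there is a $u\varphi\in U$ such that $u\varphi(g)$ is normal and $\varphi$ commutes with $H_0$.
Lemma~\ref{one} gives $u\varphi(g)=f$.
Thus $\varphi\psi$ lies in $\Aut_f\cap\ker\pi_0$ and conjugates $H$ to $H_0$.

Suppose that $L\supseteq\pi_0(\TT^s)$.
The Lie algebra of $L$ consists of semisimple endomorphisms that commute with $\ft$, and it lies in $\pi_0(\Der_f)$ by (i).
By property~6 it equals $\ft$, so $L=\pi_0(\TT^s)$.
This proves that $\pi_0(\TT^s)$ is maximal.
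Then $\TT^s$ is maximal because $\pi_0$ is injective on tori.

The subgroup of $\GL(\mm/\mm^2)$ generated by a family of closed connected subgroups is closed and connected \cite[\S7.5]{Hum75}.
So the tori in $G$ generate a connected algebraic group contained in $G$.
The maximal tori of such a group are conjugate \cite[\S21.3]{Hum75}, and hence so are those of $G$.

Finally, let $H\subseteq\Aut_f$ be an algebraic torus.
After a conjugation in $\Aut_f$, we may assume that $\pi_0(H)\subseteq L=\pi_0(\TT^s)$.
Claim (ii), applied to $H$ and to $\TT^s$, shows that $H$ is conjugate to a subgroup of $\TT^s$.
If $H$ is maximal, this subgroup is $\TT^s$.
\end{proof}

Claims (i) and (ii) also give the correspondence of tori in \cite[Cor.~1]{Sch07}.
It has to be understood up to conjugacy: for $n=1$ and $f=x$, the scalings of $x$ and those of $x+x^2$ form different tori with the same linear part.

\begin{cor}[lifting of tori]
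Every algebraic torus in $\pi_0(\Aut_f)$ is the isomorphic image of an algebraic torus in $\Aut_f$, which is unique up to conjugation by $\Aut_f\cap\ker\pi_0$.
Thus $\pi_0$ induces a bijection between the conjugacy classes of algebraic tori in the two groups.\qed
\end{cor}

\end{document}
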